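\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
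\newcommand{\bone}{\mathbf{1}}
\newcommand{\btwo}{\mathbf{2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lifting Hilbert modular forms at ramified primes]{Cohomological vanishing and
lifting of mod $p$ Hilbert modular forms at ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F41 (primary), 11F33, 14F17, 14G35 (secondary)}

\begin{abstract}
We prove a Kodaira-type vanishing theorem for Pappas--Rapoport models of Hilbert modular
varieties in characteristic $p$, with no hypothesis on the behavior of $p$ in the totally
real field. It follows that every mod $p$ Hilbert modular form of parallel weight $k$ lifts
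to characteristic zero in the same weight and level if $k\ge 3$ and $p\ge 5$, and for every
$p$ if $k\ge 7$. In particular the Hasse invariant lifts whenever $p\ge 5$. The proof
factors the de Rham complex of a partial Frobenius morphism, and controls its failure to
split by means of the ruled strata of the special fibre.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a basic question about mod $p$ Hilbert modular forms, viewed as sections
of automorphic line bundles in characteristic $p$: in which weights are they all reductions of
forms in characteristic zero?

For classical modular forms of level $N\ge 3$ prime to $p$, the answer is elementary. If
$k\ge 3$, then $\omega^{k}(-\mathrm{cusps})$ has larger degree than the canonical bundle of
the modular curve, so its $H^1$ vanishes in every characteristic and its sections lift (see
\cite[\S1.7]{K1}). One also knows that for $p\ge 5$ the Hasse invariant is the reduction of
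the Eisenstein series $E_{p-1}$.

Now let $F$ be a totally real field of degree $d>1$. Serre's vanishing theorem shows that
forms of sufficiently large parallel weight lift (see \cite[\S11]{AG} and \cite[\S2.4]{DW}),
but the resulting bound is inexplicit and may depend on $F$, $p$ and the level. Lan and Suh
\cite{LS}, and independently Stroh, proved that cusp forms of parallel weight $k\ge 3$ lift
provided that \emph{$p$ is unramified in $F$ and $p\ge d$}. S.~Yang \cite{YS} extended their
method to non-parallel weights, again for unramified $p$, using the ampleness criterion of
D.~Yang \cite{YD}. As for the Hasse invariant, Goren \cite{Go} showed that it lifts to an
Eisenstein series under conditions on special values of zeta functions.

The vanishing theorems of \cite{LS} and \cite{YS} rest on the method of Deligne and Illusie
\cite{DI}, which requires a smooth lift modulo $p^2$. When $p$ ramifies in $F$, the model of
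Deligne and Pappas \cite{DP} is singular, while the smooth model of Pappas and Rapoport
\cite{PR} is defined over a ramified base. To our knowledge no explicit bound was known in
this case; Dimitrov and Wiese point out the lack of control on the weight of a lift in
\cite[\S2.4]{DW}. We give here a bound which holds for all $p$ and is independent of the field
and the level.

\medskip

To state the results, let $\CO$ be the ring of integers of a sufficiently large finite
extension of $\QQ_p$, and let $N\ge 3$ be prime to $p$. Let $\CX$ be a smooth projective
toroidal compactification, with boundary $\CD$, of any finite union of components of the
Pappas--Rapoport moduli scheme of full level $N$ over $\CO$. We index the $p$-adic embeddings
of $F$ by pairs $(\tau,j)$, where $\tau$ is an embedding $\CO_F/\gp\to\overline{\FF}_p$ for
some $\gp\mid p$, and $j$ runs from $1$ to the ramification index $e_\tau$ of $\gp$. We write
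$\tau+1$ for the composite of $\tau$ with Frobenius. To each tuple of integers
$\bk=(k_{\tau,j})$ is attached a line bundle $\omega^{\bk}$ on $\CX$, and for an
$\CO$-algebra $R$ we set
$$M_{\bk}(R)=H^0(\CX_R,\omega^{\bk})\quad\mbox{and}\quad
S_{\bk}(R)=H^0(\CX_R,\omega^{\bk}(-\CD)).$$
Our main result is the following (Theorem~\ref{thm:main} and Corollary~\ref{cor:cusp}).

\begin{ithm}\label{ithm:main}
Suppose that for every $\tau$ we have
\begin{equation}\label{eqn:range}
k_{\tau,1}\le k_{\tau,2}\le\cdots\le k_{\tau,e_\tau}\quad\mbox{and}\quad
p\,k_{\tau+1,1}-k_{\tau,e_\tau}>2p+\frac{2}{p-1}.
\end{equation}
Then for every $\CO$-algebra $R$, we have $H^i(\CX_R,\omega^{\bk}(-\CD))=0$ for all $i>0$,
and $S_{\bk}(\CO)\otimes_{\CO}R= S_{\bk}(R)$.
\end{ithm}

For parallel weight $k$, condition (\ref{eqn:range}) reads $k\ge k(p)$, where
$$k(2)=7,\qquad k(3)=4,\qquad\mbox{and}\qquad k(p)=3\ \mbox{ for $p\ge 5$}.$$
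In this case we can also treat non-cuspidal forms (Corollaries~\ref{cor:parallel}
and~\ref{cor:hasse}).

\begin{icor}\label{icor:parallel}
If $k\ge k(p)$, then $M_k(\CO)\otimes_\CO R=M_k(R)$ and $S_k(\CO)\otimes_\CO R=S_k(R)$ for
every $\CO$-algebra $R$.
\end{icor}

\begin{icor}\label{icor:hasse}
For every totally real field $F$ and every prime $p\ge 5$, the Hasse invariant is the
reduction of an element of $M_{p-1}(\CO)$.
\end{icor}

For $p\ge 5$, the bound $k\ge 3$ is optimal for the vanishing, since $\omega^{\btwo}(-\CD)$ is
the canonical bundle. We do not claim that $k(2)$ and $k(3)$ are optimal, and we prove
nothing about lifting in weight two. When $p$ is unramified and large, the range
(\ref{eqn:range}) is slightly smaller than the one in \cite{YS}; the point of the theorem is
the ramified case.

As in Raynaud's proof of Kodaira vanishing \cite[\S2]{DI}, the aim is to show that a non-zero
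class in positive degree gives rise to such classes in larger and larger weights, in
contradiction with Serre vanishing. We pass to larger weights using the partial Frobenius
morphisms, one at a time. The relative de Rham complex of such a morphism is a tensor product
of two-term complexes, one for each residual embedding (Proposition~\ref{prop:cartier}). At a
ramified prime we have no splitting of these factors. However a class which is obstructed by
one of them yields a class two degrees higher, whose weight has been lowered by two at a
single embedding. (Compare the inductions on cohomological degree in \cite{Ar}.)

The difficulty is that Frobenius would then multiply this error in the weight by $p$. The
heart of the paper is Lemma~\ref{lem:step}, which shows that the error can always be moved to
the next embedding before this happens, at a price covered by the gain in degree. We pay for
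the moves by passing to strata which are $\PP^1$-bundles. The way we use these, especially in
\S\ref{ss:straighten}, is modelled on arguments of Demazure \cite{De} and Broer \cite{Br} for
flag varieties and their cotangent bundles.

\section{Hilbert modular varieties}\label{sec:HMV}

\subsection{Notation}\label{ss:notation}
Let $\FF=\overline{\FF}_p$. For $\gp\mid p$, let $\Sigma_{\gp,0}$ be the set of embeddings
$\tau:\CO_F/\gp\to\FF$ and $\Sigma_\gp$ the set of pairs $(\tau,j)$ with
$\tau\in\Sigma_{\gp,0}$ and $1\le j\le e_\tau$. Let $\Sigma_0$ and $\Sigma$ be their unions
over $\gp$. When $\gp$ is understood, $e$ and $f$ denote its ramification index and residue
degree. Define a permutation $\sigma$ of $\Sigma$ by $\sigma(\tau,j)=(\tau,j+1)$ for $j<e$ and
$\sigma(\tau,e)=(\tau+1,1)$, and put $\theta^-=\sigma^{-1}\theta$. For $\theta=(\tau,j)$, let
$n_\theta=p$ if $j=1$, and $n_\theta=1$ otherwise.

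We write $\be_\theta$ for the standard basis of $\QQ^\Sigma$, $\bone$ for $\sum\be_\theta$,
$\btwo$ for $2\cdot\bone$, and $\|\cdot\|$ for the sum of the absolute values of the
coordinates of a vector. We call $\ba\in\QQ^\Sigma$ \emph{monotone} if
$a_{\tau,1}\le\cdots\le a_{\tau,e_\tau}$ for all $\tau$.

For a bounded complex $\CG$ of coherent sheaves, let
$$\kappa(\CG)=\sup\{\,i\mid H^i(\CG)\neq 0\,\}\ \in\ \ZZ\cup\{-\infty\},$$
where $H^i$ is hypercohomology. If $\CG_1\to\CG_2\to\CG_3$ is a distinguished triangle and
$\kappa_i=\kappa(\CG_i)$, then
\begin{equation}\label{eqn:triangle}
\kappa_1\le\max\{\kappa_2,\kappa_3+1\},\quad \kappa_2\le\max\{\kappa_1,\kappa_3\},\quad
\kappa_3\le\max\{\kappa_2,\kappa_1-1\}.
\end{equation}
Tensor products of complexes are derived, and sheaves on closed subschemes are identified
with their direct images.

\subsection{The special fibre}\label{ss:PR}
We collect here results of \cite{PR} and \cite{RX}, in the form given in \cite[\S\S2--4]{D1}
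and \cite[\S\S2, 4.1, 4.3]{D2}. Let $Y$ be the fibre over $\FF$ of the fine moduli scheme
denoted there by $\widetilde{Y}_U$, for $U$ of full level $N$. It is a disjoint union of smooth
quasi-projective varieties of dimension $d$. There are infinitely many components, but only
finitely many up to the isomorphisms that rescale the polarization. These preserve all the
bundles below, so we may treat $Y$ as if it were of finite type.

Let $A$ be the universal abelian scheme. The $\tau$-component $\CH_\tau$ of
$\CH^1_{\mathrm{dR}}(A/Y)$ is locally free of rank two over $\CO_Y[u]/(u^e)$, where $u$ acts
as a uniformizer at $\gp$. The moduli problem provides subbundles
$$0=\CF^{(0)}_\tau\subset\CF^{(1)}_\tau\subset\cdots\subset\CF^{(e)}_\tau\subset\CH_\tau,$$
where $\CF_\tau^{(j)}$ has rank $j$, $u\CF_\tau^{(j)}\subset\CF_\tau^{(j-1)}$, and
$\CF_\tau^{(e)}$ is the Hodge filtration. For $\theta=(\tau,j)$, let
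$$\omega_\theta=\CF_\tau^{(j)}/\CF_\tau^{(j-1)},\qquad
\CP_\theta=u^{-1}\CF_\tau^{(j-1)}/\CF_\tau^{(j-1)},$$
and let $\omega^{\ba}=\bigotimes\omega_\theta^{a_\theta}$. By an \emph{automorphic bundle} we
mean a tensor product of copies of the $\omega_\theta^{\pm1}$ and the $\CP_\theta$. The bundle
$\CP_\theta$ has rank two and trivial determinant, and there are exact sequences
\begin{gather}
0\to\omega_\theta\to\CP_\theta\to\omega_\theta^{-1}\to 0,\label{eqn:hodge}\\
0\to\omega_{\theta^-}^{-n_\theta}\to\CP_\theta\to\omega_{\theta^-}^{n_\theta}\to 0.
\label{eqn:conj}
\end{gather}
The second is induced by $u$ if $j>1$, and by Verschiebung if $j=1$. If $e=1$, it is the
conjugate filtration of $\CH_\tau$.

The composite $\omega_\theta\to\omega_{\theta^-}^{n_\theta}$ is the partial Hasse invariant
$h_\theta$, of weight $\bh_\theta=n_\theta\be_{\theta^-}-\be_\theta$. Its zero scheme
$X_\theta$ is proper over $\FF$ on each component, and for non-empty $I\subset\Sigma$, the
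intersection $X_I=\bigcap_{\theta\in I}X_\theta$ is smooth of codimension $|I|$. The two
subbundles of $\CP_\theta$ coincide over $X_\theta$, so
\begin{equation}\label{eqn:trivial}
\omega_\theta\otimes\omega_{\theta^-}^{n_\theta}=\omega_\theta^2\otimes\omega^{\bh_\theta}
\quad\mbox{is trivial on $X_\theta$.}
\end{equation}

The Kodaira--Spencer filtration on $\Omega^1_Y$ has graded pieces $\omega_\theta^2$ for
$\theta\in\Sigma$. It exhibits $\bigoplus_\tau\omega_{\tau,e_\tau}^{-2}$ as a subbundle of the
tangent bundle. The summand indexed by $\tau$ consists of the first-order deformations along
which every $\CF_{\tau'}^{(j)}$ other than $\CF_\tau^{(e_\tau)}$ is horizontal. This line field
is transverse to $X_{\tau,e_\tau}$ and tangent to all the other $X_\theta$
(see \cite[\S4.3]{D2}).

\subsection{Compactifications}\label{ss:cpt}
Fix a smooth projective toroidal compactification $X$ of $Y$, with boundary $D$, and put
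$X_\emptyset=X$. We use the following standard facts (see \cite{Ra}, \cite{Ch},
\cite[\S2]{RX}, \cite[\S\S7--8]{D1} and \cite[\S2]{D3}).
\begin{enumerate}
\item[(C1)] The completion of $X$ along the boundary component over a cusp is the quotient,
by a group of units, of the completion of a torus embedding whose character group is an
invertible $\CO_F$-module. The automorphic bundles and the sequences (\ref{eqn:hodge}) and
(\ref{eqn:conj}) extend canonically to $X$. The Kodaira--Spencer filtration and the
Gauss--Manin connection extend with logarithmic poles. Each $h_\theta$ has non-zero constant
$q$-expansions.
\item[(C2)] If $X'$ is defined by another admissible cone decomposition, not necessarily
smooth, and $\CI'$ is the ideal of its reduced boundary, then
$H^i(X',\CI'\otimes\CV)\cong H^i(X,\CV(-D))$ for every automorphic bundle $\CV$.
\item[(C3)] There is a projective morphism $\pi:X\to Z$, where $Z$ is the special fibre of the
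minimal compactification of the Deligne--Pappas model, which on $Y$ forgets the
$\CF_\tau^{(j)}$ for $j<e$. The bundle $\omega^{\bone}$ is the pull-back of an ample line
bundle on $Z$.
\item[(C4)] For all $\ba\in\ZZ^\Sigma$ and $i>0$, the sheaf $R^i\pi_*\omega^{\ba}(-D)$ vanishes
near the cusps. (See also \cite[\S3]{AIP}. Its completion at a cusp is the cohomology of the
group of units on the module of cuspidal $q$-expansions, and this module is coinduced.)
\end{enumerate}
The canonical bundles of $X$ and $X_I$ are thus
$$\CK=\omega^{\btwo}(-D)\quad\mbox{and}\quad
\CK_I=\CK\otimes\bigotimes_{\theta\in I}\omega^{\bh_\theta}\Big|_{X_I}.$$
For $\ba\in\ZZ^\Sigma$ and $\bs\in\ZZ_{\ge0}^{\Sigma_0}$, we put
$$\CE(\ba,\bs)=\CK\otimes\omega^{\ba}\otimes
\bigotimes_{\tau\in\Sigma_0}\CP_{\tau,1}^{\otimes s_\tau}.$$

\subsection{Ruled strata}\label{ss:ruled}
Let $\theta=(\tau,j)$ with $j\ge2$. We say that a bounded complex $\CG$ on $X$ is
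\emph{$\theta$-neutral} if its cohomology sheaves are direct sums of sheaves of the form
$\CK_I\otimes\CV$, where
\begin{itemize}
\item $I$ contains none of $\theta^-$, $\theta$, $\sigma\theta$;
\item $\CV$ is a tensor product of bundles $(\omega_{\theta^-}\otimes\omega_\theta)^{\pm1}$,
$\omega_\eta^{\pm1}$ for $\eta\ne\theta^-,\theta$, and $\CP_\eta$ for $\eta\neq\theta$.
\end{itemize}
Put $\CG(x,y)=\CG\otimes\omega_{\theta^-}^x\otimes\omega_\theta^y$. By (\ref{eqn:trivial}), its
restriction to $X_\theta$ depends only on $r=y-x$, and we denote it by $\CG\langle r\rangle$.
Multiplication by $h_\theta$ gives triangles
\begin{equation}\label{eqn:hasse}
\CG(x-1,y+1)\longrightarrow\CG(x,y)\longrightarrow\CG\langle y-x\rangle.
\end{equation}

\begin{lemma}\label{lem:ruled}
Suppose that $\CG$ is $\theta$-neutral.
\begin{enumerate}
\item We have $\kappa(\CG\langle-1\rangle)=-\infty$ and
$\kappa(\CG\langle-2\rangle)=\kappa(\CG\langle0\rangle)+1$.
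\item If $\kappa(\CG\langle-2\rangle\otimes\CP_{\theta^-}^{\otimes s})\le c+1+s$ for all
$s\ge0$, then for all $r\in\ZZ$ we have $\kappa(\CG\langle r\rangle)\le c+\max\{r,-r-1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor $X_\theta$ is defined by $\CF_\tau^{(j)}=u^{-1}\CF_\tau^{(j-2)}$, and on it
$\CF_\tau^{(j-1)}$ may be given by any line in
$\CP_{\theta^-}=\CF_\tau^{(j)}/\CF_\tau^{(j-2)}$. Forgetting $\CF_\tau^{(j-1)}$ therefore makes
$X_\theta$ a $\PP^1$-bundle, on whose fibres $\omega_{\theta^-}$ and $\omega_\theta$ have
degrees $-1$ and $1$. The bundles allowed in $\CV$ are pulled back from the base. So are $\CK$
and the $\omega^{\bh_\eta}$ for $\eta\in I$, and hence also the divisors
$X_\eta\cap X_\theta$. As $X_I$ and $X_\theta$ are transverse, the cohomology sheaves of
$\CG\langle0\rangle$ are pull-backs, so $\CG\langle-1\rangle$ has no cohomology.

The same applies to $\CG\otimes\CP_{\theta^-}^{\otimes s}$. Let
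$g(r,s)=\kappa(\CG\langle r\rangle\otimes\CP_{\theta^-}^{\otimes s})$. From (\ref{eqn:hodge})
for $\theta^-$ we obtain triangles
$$\CG\langle r-1\rangle\to\CG\langle r\rangle\otimes\CP_{\theta^-}\to\CG\langle r+1\rangle.$$
The case $r=-1$ gives $g(-2,s)=g(0,s)+1$, which proves (1). Under the hypothesis of (2), the
bound $g(r,s)\le c+s+\max\{r,-r-1\}$ therefore holds for $-2\le r\le0$. It follows for all $r$
by induction, using
\begin{align*}
g(r,s)&\le\max\{g(r-1,s+1),\,g(r-2,s)-1\}&&\mbox{for $r\ge1$,}\\
g(r,s)&\le\max\{g(r+1,s+1),\,g(r+2,s)+1\}&&\mbox{for $r\le-3$.}\qedhere
\end{align*}
\end{proof}

\section{Partial Frobenius}

\subsection{The partial Frobenius morphism}\label{ss:Phi}
Fix $\gp\mid p$, and let $\Phi=\Phi_\gp:Y\to Y$ be the partial Frobenius endomorphism of
\cite[\S6]{D1}. On the ordinary locus it divides $A$ by the multiplicative part of $A[\gp]$.
Its graph is the stratum $S_\emptyset$ of the Iwahori-level variety of \cite[\S4.1]{D2}, which
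the first degeneracy map identifies with $Y$ by \cite[Cor.~4.7.2]{D2}. There is thus an isogeny
$\psi:A\to A'=\Phi^*A$ with the following properties, where primes mark the objects attached
to $A'$. If $\tau\in\Sigma_{\gp,0}$, then $\psi^*:\CH'_\tau\to\CH_\tau$ has one-dimensional
kernel on each fibre, and
\begin{equation}\label{eqn:shift}
\CF_\tau'^{(j)}=(\psi^*)^{-1}\CF_\tau^{(j-1)},\qquad \psi^*\CF_\tau'^{(j)}=\CF_\tau^{(j-1)}
\qquad(1\le j\le e).
\end{equation}
For all other $\tau$, the map $\psi^*$ is a filtered isomorphism. We have
\begin{equation}\label{eqn:pullback}
\Phi^*\omega_\theta\cong\omega_{\theta^-}^{n_\theta}\ \mbox{ if $\theta\in\Sigma_\gp$};\qquad
\Phi^*\omega_\theta\cong\omega_\theta,\ \ \Phi^*\CP_\theta\cong\CP_\theta
\ \mbox{ if $\theta\notin\Sigma_\gp$}.
\end{equation}

The $\Phi_\gp$ commute, and the absolute Frobenius of $Y$ is
$\varepsilon\circ\prod_\gp\Phi_\gp^{e_\gp}$ for a semilinear automorphism $\varepsilon$ with
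$\varepsilon^*\omega_{\tau,j}\cong\omega_{\tau+1,j}$. We can therefore write the absolute
Frobenius as $\Psi\circ\Phi$, where
\begin{equation}\label{eqn:Psi}
\Psi^*\omega_{\tau-1,e}\cong\omega_{\tau,1}\qquad(\tau\in\Sigma_{\gp,0}).
\end{equation}

At a cusp with character group $M$, the morphism $\Phi$ is given by the inclusion
$\gp M\subset M$ (see \cite[\S8]{D1}). It therefore extends to a finite morphism
$\Phi:X'\to X$, where $X'$ is defined by the induced cone decomposition, and $\Psi$ extends to
$X\to X'$. The isomorphisms of automorphic bundles in this section are constant in the standard
bases at the cusps, so they extend over the boundary.

\begin{lemma}\label{lem:Phi}
Let $\theta\in\Sigma_\gp$ and $\tau\in\Sigma_{\gp,0}$.
\begin{enumerate}
\item We have $\Phi^*X_\theta=n_\theta X_{\theta^-}$.
\item The kernel of $d\Phi$ at each point of $Y$ is
$\bigoplus_{\tau\in\Sigma_{\gp,0}}\omega_{\tau,e}^{-2}$.
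\item If $e\ge2$, then $\Phi^*\CP_{\tau,2}\cong\CP_{\tau,1}$, and
$\Phi^*\CP_{\tau,1}\cong\CP_{\tau,2}$ over $X_{\tau,1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The forms $\Phi^*h_\theta$ and $h_{\theta^-}^{n_\theta}$ have the same weight and non-zero
constant $q$-expansions, which gives (1). The map $\psi^*$ is horizontal, so by
(\ref{eqn:shift}), all the $\CF'^{(j)}_{\tau}$ are horizontal along a tangent vector if and
only if the $\CF_\tau^{(j)}$ with $j<e$ are. This gives (2).

By (\ref{eqn:shift}), the preimages under $\psi^*$ of $0$ and $\ker u$ are $\CF'^{(1)}_\tau$
and $u^{-1}\CF'^{(1)}_\tau$. Thus $\psi^*$ induces a map $\CP'_{\tau,2}\to\CP_{\tau,1}$ which is
injective on fibres, hence an isomorphism. Over $X_{\tau,1}=\Phi^{-1}X_{\tau,2}$ we have
$\CF_\tau'^{(2)}=u^{e-1}\CH'_\tau$, so $u^{e-2}\psi^*$ sends $u\CH'_\tau$ into
$\CF_\tau^{(1)}$, and sends $\CH_\tau'$ into the rank three bundle $u^{-1}\CF_\tau^{(1)}$. The
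latter map is surjective, since $u^{e-2}\CH'_\tau$ has rank four and $\psi^*$ has
one-dimensional kernel on fibres. It therefore induces an isomorphism from
$\CH'_\tau/u\CH'_\tau\cong\CP'_{\tau,1}$ to $\CP_{\tau,2}$.
\end{proof}

\subsection{Factoring the de Rham complex}
For $I\subset\Sigma_\gp$, let $I^-=\sigma^{-1}I$ and
$T_I=\{\,\tau\in\Sigma_{\gp,0}\mid(\tau,1)\notin I\,\}$. The following uses the multiplicative
structure of the de Rham complex in the manner of \cite[\S2]{DI}.

\begin{proposition}\label{prop:cartier}
For $\tau\in T_I$, there are perfect complexes $\CB_\tau$ on $X_I$ and triangles
\begin{equation}\label{eqn:B}
\omega_{\tau,1}^{-2}[1]\longrightarrow\CB_\tau\longrightarrow\CO_{X_I}
\end{equation}
with the following properties.
\begin{enumerate}
\item For every automorphic bundle $\CV$,
$$\kappa\Big(\CK_I\otimes\CV\otimes\bigotimes_{\tau\in T_I}\CB_\tau\Big)\le
\max_{T\subset T_I}\Big\{\kappa\Big(\CK_{I^-}\otimes\Phi^*\CV\otimes
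\bigotimes_{\tau\in T}\omega_{\tau-1,e}^{-2}\Big)-|T|\Big\}.$$
\item If $\theta\in\Sigma_\gp\setminus I$ and $n_\theta=1$, then the $\CB_\tau$ for
$I\cup\{\theta\}$ are the restrictions of those for $I$.
\item If $e=1$ and $I=\emptyset$, then the triangles (\ref{eqn:B}) split.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the finite morphism $\Phi:X_{I^-}\to X_I$, where for $I=\emptyset$ we take the source
to be $X'$. Let $\Omega_\Phi$ be its sheaf of relative differentials, with logarithmic poles if
$I=\emptyset$. Then $\CC=\Phi_*\Omega^\bullet_\Phi$ is a differential graded
$\CO_{X_I}$-algebra.

Away from the boundary, $\Phi$ is a factor of Frobenius between smooth varieties, so it
locally admits a $p$-basis $z_1,\ldots,z_r$ by \cite{KN}. Thus $\Omega_\Phi$ is free on the
$dz_i$, and the cohomology of $\CC$ is the exterior algebra on the classes of the
$z_i^{p-1}dz_i$. At the boundary, $\Omega_\Phi=(M/\gp M)\otimes\CO_{X'}$, and on a toric chart
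$\CC$ is the sum, over monomials $q^m$, of the complexes
$\wedge^\bullet(M/\gp M)\otimes\FF$ with differential $m\wedge{-}$. Such a complex is exact
unless $m\in\gp M$, in which case its differential is zero. In all cases, then, the inverse
Cartier operator $dz\mapsto z^{p-1}dz$ gives an isomorphism of algebras
$$\wedge^\bullet\Psi^*\Omega_\Phi\stackrel{\sim}{\longrightarrow}\CH^\bullet(\CC).$$
If $I=\emptyset$, the same computation with the monomials vanishing on the boundary shows that
$\CC(-D)\to\Phi_*(\CI'\otimes\Omega_\Phi^\bullet)$ is a quasi-isomorphism.

By Lemma~\ref{lem:Phi}(2) and the last paragraph of \S\ref{ss:PR}, we have
$\Omega_\Phi=\bigoplus_{\tau\in T_I}\omega_{\tau-1,e}^2$. Hence by (\ref{eqn:Psi}),
$$\CH^1(\CC)=\bigoplus_{\tau\in T_I}\CN_\tau,\qquad\mbox{where }
\CN_\tau=\Psi^*\omega_{\tau-1,e}^2\cong\omega_{\tau,1}^2.$$
Let $\CC_\tau\subset\CC$ be the subcomplex consisting of $\CC^0$ and of the closed one-forms
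whose class lies in $\CN_\tau$. Its cohomology sheaves are $\CO_{X_I}$ and $\CN_\tau$, in
degrees $0$ and $1$. These are invertible, so the K\"unneth formula shows that the
multiplication map $\bigotimes_\tau\CC_\tau\to\CC$ is a quasi-isomorphism. We set
$\CB_\tau=\CC_\tau\otimes\CN_\tau^{-1}[1]$, which gives (\ref{eqn:B}).

To prove (1), note that (\ref{eqn:pullback}) sends the weight $\bh_\theta$ to
$n_\theta\bh_{\theta^-}$ for $\theta\in\Sigma_\gp$. It therefore sends
$\btwo+\sum_{\theta\in I}\bh_\theta$ to
$$\btwo+\sum_{\theta\in I^-}\bh_\theta+(2p-2)\sum_{\tau\in T_I}\be_{\tau-1,e}
+(p-1)\sum_{\tau\in\Sigma_{\gp,0}\setminus T_I}(2\be_{\tau-1,e}+\bh_{\tau-1,e}).$$
The last sum is the weight of a bundle which is trivial on $X_{I^-}$, by (\ref{eqn:trivial}).
The term before it is the weight of
$\det\Omega_\Phi^{-1}\otimes\Phi^*\bigotimes\CN_\tau$. By the projection formula, the complex
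on the left of (1) is thus represented by one whose term in degree $-b$ is
$$\Phi_*\big(\CK_{I^-}\otimes\Phi^*\CV\otimes\wedge^b\Omega_\Phi^\vee\big).$$
(If $I=\emptyset$, read $\CI'\otimes\omega^{\btwo}$ for $\CK_{I^-}$, and use (C2).) Filtering
by degree proves (1).

In the situation of (2), we have $T_{I\cup\{\theta\}}=T_I$ and $\Phi^*X_\theta=X_{\theta^-}$.
The morphism for $I\cup\{\theta\}$ is therefore a base-change of the one for $I$. The
construction commutes with this base-change, since the terms and the cohomology sheaves of
$\CC$ are locally free away from the boundary.

Finally suppose that $e=1$ and $I=\emptyset$, and put $\CL=\Psi^*\omega_{\tau-1,1}$. The
conjugate filtration
$$0\to\Phi^*\CL^{-1}\to\CH_\tau\to\Phi^*\CL\to0$$
is horizontal for the logarithmic Gauss--Manin connection, which induces the canonical
connections on the outer terms. Its class as an extension of integrable connections relative to
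$\Phi$ is a morphism $\CL^2[-1]\to\CC$. The induced map $\CL^2\to\CH^1(\CC)$ is given by the
off-diagonal entry of the connection matrix, whose image under the Cartier operator is, up to
sign, the $p$-curvature. By Katz's theorem \cite[Thm.~3.2]{K2}, this $p$-curvature is, up to
sign, the Frobenius pull-back of the Kodaira--Spencer map $\omega_{\tau-1,1}^2\to\Omega^1_Y$.
Hence $\CL^2\to\CH^1(\CC)$ is, up to sign, the inclusion of $\CN_\tau$, first over $Y$ and then
everywhere by density. It follows that the class of $\CC_\tau$ in
$\mathrm{Ext}^2(\CN_\tau,\CO_X)$ is zero, which proves (3).
\end{proof}

We shall use (\ref{eqn:B}) through the inequality
\begin{equation}\label{eqn:obstruction}
\kappa(\CG)\le\max\{\kappa(\CG\otimes\CB_\tau),\ \kappa(\CG\otimes\omega_{\tau,1}^{-2})-2\},
\end{equation}
which holds for every bounded complex $\CG$ on $X_I$ and every $\tau\in T_I$.

\section{Large weights}

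The weights we will encounter need not be ample, even relative to $\pi$, and they do not lie on
a single ray. In this section we prove a form of Serre's vanishing theorem which applies to
them.

\subsection{Relative vanishing}

\begin{lemma}\label{lem:relative}
If $\ba\in\ZZ^\Sigma$ is monotone, then $R^i\pi_*\CE(\ba,\bs)=0$ for all $\bs$ and all $i>0$.
\end{lemma}
\begin{proof}
Near the cusps this follows from (C4) and (\ref{eqn:hodge}). Elsewhere the $\CP_{\tau,1}$ are
pulled back from $Z$, so it suffices to treat $\omega^{\ba}$ for monotone $\ba$.

Let $V$ be the variety of chains $0=F_0\subset\cdots\subset F_e$ in $(\FF[u]/u^e)^2$ with
$\dim F_j=j$ and $uF_j\subset F_{j-1}$. Let $V\to V_0$ be the map, given by $F_e$, to the local
model of \cite{DP}. By \cite[Thm.~3.3]{DP}, after trivializing the $\CH_\tau$ on a smooth cover
of the target, $\pi|_Y$ is a smooth base-change of a product of such maps. We may thus replace
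$\pi$ by $V\to V_0$. Write $\omega_j=F_j/F_{j-1}$. Since $(\det F_e)^{-1}$ is ample on $V_0$,
it is enough to show that $H^i(V,\CL)=0$ for $i>0$ when $\CL=\bigotimes\omega_j^{a_j}$ and
$a_1\le\cdots\le a_e\le0$. Such an $\CL$ is a product of non-negative powers of the
$(\det F_j)^{-1}$, so it is globally generated.

We recall the usual argument for Bott--Samelson varieties (cf.~\cite{LT}). The variety $V$ is a
tower of $\PP^1$-bundles, with canonical bundle $\bigotimes\omega_j^2$. Let $E_1$ be the divisor
where $F_1$ is a fixed line, and for $j>1$ let $E_j$ be the divisor where $uF_j=F_{j-2}$. These
are pulled back from sections of the successive bundles, so they meet transversally in a point.
Moreover $\CO(E_1+\cdots+E_j)\cong\omega_j^{-1}$. If $E=\sum E_j$, then the anticanonical bundle
is the product of $\CO(E)$ and the globally generated bundle
$(\det F_{e-1}\otimes\det F_e)^{-1}$. The criterion of Mehta and Ramanathan
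\cite[1.3.11, 1.4.10]{BK} now shows that
$\CO_V\to\mathrm{Fr}^\nu_*\CO_V((p^\nu-1)E)$ splits for all $\nu$. Hence $H^i(V,\CL)$ embeds in
$H^i(V,\CL^{p^\nu}(E'))$ whenever $0\le E'\le(p^\nu-1)E$. There is an ample effective divisor
supported on $E$, namely one in the class of $\bigotimes_j(\det F_j)^{-1}$. If $E'$ is a large
multiple of it, then the latter group vanishes for all $\nu$ and all $i>0$, by Fujita's theorem
\cite{Fu}.
\end{proof}

\subsection{Positivity}
The linear forms $r_\theta(\ba)=n_\theta a_\theta-a_{\theta^-}$ are coordinates on $\QQ^\Sigma$.
Let $(\bv_\theta)$ be the dual basis. Each $\bv_\theta$ is monotone, and for
$\theta\in\Sigma_\gp$ it is a positive multiple of
\begin{equation}\label{eqn:window}
\sum_{l=0}^{ef-1}(n_{\sigma\theta}\,n_{\sigma^2\theta}\cdots n_{\sigma^l\theta})^{-1}\,
\be_{\sigma^l\theta}.
\end{equation}
Note also that $\bone=(p-1)\sum_\tau\bv_{\tau,1}$. For $p$ unramified in $F$, the nefness in the
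next lemma is due to D.~Yang \cite{YD}.

\begin{lemma}\label{lem:nef}
The $\QQ$-line bundle $\omega^{\bv_\theta}$ is nef on $X$, and
$\omega^{\bv_\theta+\epsilon\bone}$ is semiample for every rational $\epsilon>0$.
\end{lemma}
\begin{proof}
Let $C\to X$ be a morphism from a smooth connected projective curve, and fix
$\tau\in\Sigma_{\gp,0}$. For $l\in\ZZ$ and $1\le j\le e$, put
$x_{le+j}=p^{-l}\deg_C\omega_{\tau+l,j}$, so that $x_{i-ef}=p^fx_i$. By (\ref{eqn:window}), we
must show that the sum of any $ef$ consecutive $x_i$ is non-negative. If $C$ meets $D$, then no
$h_\eta$ vanishes identically on it, so $x_{i-1}\ge x_i$ for all $i$. As $x_i\to0$ when
$i\to+\infty$, all the $x_i$ are then non-negative.

Suppose instead that $C$ maps to $Y$, and replace $C$ by its perfection. The contravariant
Dieudonn\'e module of $A[\gp^\infty]$ is a sheaf $\bigoplus\mathbb{D}_{\tau'}$ of locally free
$W(\CO_C)$-modules with $\mathbb{D}_{\tau'}/p=\CH_{\tau'}$. Let
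$\widetilde{\CF}_{\tau'}^{(j)}$ be the preimage of $\CF_{\tau'}^{(j)}$, so that
$\widetilde{\CF}_{\tau'}^{(0)}=p\,\mathbb{D}_{\tau'}$ and
$\widetilde{\CF}_{\tau'}^{(e)}=\mathrm{Ver}(\mathbb{D}_{\tau'+1})$. The sheaves
$$\Lambda_{le+j}=(p^{-1}\mathrm{Ver})^l\,\widetilde{\CF}_{\tau+l}^{(j)}
\subset\mathbb{D}_\tau[1/p]\qquad(l\in\ZZ,\ 0\le j\le e)$$
form an increasing chain with the following properties:
$u\Lambda_i\subset\Lambda_{i-1}$; the quotient $\Lambda_i/\Lambda_{i-1}$ is a line bundle; and
$\Lambda_i/u\Lambda_i$ is a vector bundle of rank two and degree zero. The degree of
$\Lambda_i/\Lambda_{i-1}$ is $x_i$. We claim that
\begin{equation}\label{eqn:linear}
x_{i-n+1}+\cdots+x_i\ge-n|x_i|\qquad\mbox{for all $i\in\ZZ$ and $n\ge1$.}
\end{equation}

Consider the chain $\Lambda_{i-n}\subset\cdots\subset\Lambda_i$. If one of the maps
$u:\Lambda_{l+1}/\Lambda_l\to\Lambda_l/\Lambda_{l-1}$ is zero, then
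$\Lambda_{l-1}=u\Lambda_{l+1}$ and $x_l+x_{l+1}=0$. In that case delete $\Lambda_{l-1}$ and
$\Lambda_l$, and multiply the earlier terms by $u^{-1}$. This gives a shorter chain with the
same three properties, the same last term, and the same sum of degrees. We may therefore assume
that all these maps are non-zero, so that the degrees of the successive quotients are
non-increasing. The last one, if any remains, is a quotient of $\Lambda_i/u\Lambda_i$, which is
an extension of line bundles of degrees $\pm x_i$. Its degree is thus at least $-|x_i|$, and
(\ref{eqn:linear}) follows.

For $n=\nu ef$, the left side of (\ref{eqn:linear}) is
$(1+p^f+\cdots+p^{(\nu-1)f})(x_{i-ef+1}+\cdots+x_i)$. Letting $\nu\to\infty$ proves the nefness.

Next, $\omega^{\ba}$ is $\pi$-semiample for any monotone $\ba$. Indeed, away from the cusps it
is a product of non-negative powers of the relatively generated bundles
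$(\det\CF_\tau^{(j)})^{-1}$ and a pull-back from $Z$. Near the cusps, a power of it is
trivialized by the $h_\eta$, whose weights span $\QQ^\Sigma$. Thus $\pi$ factors through a
surjection $X\to Z'$, with $Z'$ projective over $Z$, such that $\omega^{\bv_\theta}$ comes from
a $\QQ$-line bundle $\CL$ on $Z'$ which is ample relative to $Z$. This bundle is nef, and
$\CL\otimes\omega^{c\bone}$ is ample on $Z'$ for large $c$. By convexity,
$\CL\otimes\omega^{\epsilon\bone}$ is ample on $Z'$ for every $\epsilon>0$.
\end{proof}

\subsection{Uniform Serre vanishing}
Write $r(\ba)=\sum_\theta r_\theta(\ba)$.

\begin{proposition}\label{prop:serre}
Fix $\bs$ and a rational number $\lambda>0$. There is a constant $r_0$ such that
$\kappa(\CE(\ba,\bs))\le0$ for every monotone $\ba\in\ZZ^\Sigma$ with $r(\ba)\ge r_0$ and
$r_{\tau,1}(\ba)\ge\lambda\, r(\ba)$ for all $\tau$.
\end{proposition}
\begin{proof}
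Let $\epsilon=\lambda/(2p-2)$. For $\ba$ as in the statement, with $r(\ba)>0$, we have
$\ba-2\epsilon r(\ba)\bone=\sum r'_\theta\bv_\theta$ where $r'_\theta\ge0$ and
$\sum r'_\theta\le r(\ba)$. Hence
$$\ba=\sum_\theta r'_\theta(\bv_\theta+\epsilon\bone)+\mu\bone
\qquad\mbox{with $\mu\ge\epsilon\, r(\ba)$.}$$
By Lemma~\ref{lem:nef}, we can choose $l>0$ so that the
$\CL_\theta=\omega^{l(\bv_\theta+\epsilon\bone)}$ are globally generated line bundles. Taking
integer parts, we can write
$$\CE(\ba,\bs)=\CG\otimes\bigotimes_\theta\CL_\theta^{b_\theta}\otimes\omega^{b\bone},$$
where the $b_\theta$ are non-negative integers, $b=\lfloor\mu\rfloor$, and $\CG$ belongs to a
finite set of vector bundles independent of $\ba$.

Let $S$ be the symmetric algebra of $\bigoplus_\theta H^0(X,\CL_\theta)$. The direct sum of the
$\CG\otimes\bigotimes\CL_\theta^{b_\theta}$ over all $(b_\theta)$ is a coherent sheaf on
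$X\times\mathrm{Spec}\,S$, so its direct image on $Z\times\mathrm{Spec}\,S$ is coherent. Serre's
theorem over $S$ now shows that $H^i(Z,\pi_*\CE(\ba,\bs))=0$ for $i>0$, as soon as $b$ exceeds
a bound independent of the $b_\theta$. We conclude by Lemma~\ref{lem:relative} and the Leray
spectral sequence.
\end{proof}

\section{Cohomological vanishing}

\subsection{Exceptional triples}\label{ss:exceptional}
Let $\alpha,\beta\in\ZZ^{\Sigma_0}$. An \emph{exceptional triple} for $(\alpha,\beta)$ consists
of monotone vectors $\bmm,\ba\in\ZZ^\Sigma$ and a vector $\bs\in\ZZ_{\ge0}^{\Sigma_0}$ such that
\begin{itemize}
\item $\alpha_\tau\le m_{\tau,j}\le\beta_\tau$ for all $(\tau,j)$;
\item $a_{\tau,1}=m_{\tau,1}$ and $s_\tau=0$ whenever $e_\tau=1$;
\item $\kappa(\CE(\ba,\bs))>\|\ba-\bmm\|+\|\bs\|$.
\end{itemize}
One should think of $\bmm$ as the intended weight and of the right side of the last inequality
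as the size of the error. Note that this is less than $d$.

\begin{proposition}\label{prop:cycle}
Fix $\gp\mid p$. Let $(\alpha',\beta')$ agree with $(\alpha,\beta)$ outside $\Sigma_{\gp,0}$,
and for $\tau\in\Sigma_{\gp,0}$, let
$$(\alpha'_{\tau-1},\beta'_{\tau-1})=\begin{cases}
(p\alpha_\tau-2,\ p\beta_\tau)&\mbox{if $e=1$,}\\
(p\alpha_\tau-1,\ p\beta_\tau+p)&\mbox{if $e\ge2$.}\end{cases}$$
If there is an exceptional triple for $(\alpha,\beta)$, then there is one for
$(\alpha',\beta')$.
\end{proposition}

Let $(\bmm,\ba,\bs)$ be exceptional for $(\alpha,\beta)$, and suppose first that $e=1$. By
Proposition~\ref{prop:cartier}(3), $\CE(\ba,\bs)$ is a direct summand of
$\CE(\ba,\bs)\otimes\bigotimes\CB_\tau$. By part (1), we then have
$\kappa(\CE(\ba,\bs))\le\kappa(\CE(\ba',\bs))$ for some $\ba'$ which agrees with $\ba$ outside
$\Sigma_\gp$ and has $a'_{\tau-1,1}\in\{pa_{\tau,1},\,pa_{\tau,1}-2\}$ for
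$\tau\in\Sigma_{\gp,0}$. Changing $\bmm$ in the same way proves the proposition in this case.

In the next two subsections we assume $e\ge2$. The components of $(\bmm,\ba,\bs)$ away from
$\gp$ will not change. We write $\CW$ for the automorphic bundle they contribute to
$\CE(\ba,\bs)$, and $c_0$ for their contribution to $\|\ba-\bmm\|+\|\bs\|$. Note that
$\Phi^*\CW\cong\CW$.

\subsection{One partial Frobenius}\label{ss:step}
We will apply $\Phi$ a total of $e$ times. After $t$ steps, the exponent initially at
$(\tau,j)$ has moved to $\sigma^{-t}(\tau,j)$, and it has been multiplied by $p$ precisely when
$j\le t$. The following definition records the sheaves which arise along the way.

Let $0\le t\le e$. A \emph{datum of stage $t$} is a collection $\Delta$ consisting of a
\emph{component} $((m_j),(a_j),J,s)$ for each $\tau\in\Sigma_{\gp,0}$, where:
\begin{itemize}
\item $m_1\le\cdots\le m_e$ are integers in $[\alpha_\tau,\beta_\tau]$, or in
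$[\alpha_\tau,\beta_\tau+1]$ if $t=e$;
\item $a_1,\ldots,a_e$ are integers, with $a_j\in\{pm_j,\,pm_j-2\}$ for $j\le t$;
\item $J$ is a subset of $\{2,\ldots,\min(t+1,e)\}$ with no two consecutive elements;
\item if $j\in J$, then $m_{j-1}=m_j$, and $a_j=pm_j$ or $a_j=m_j$ according as $j\le t$ or
$j=t+1$;
\item $s$ is a non-negative integer.
\end{itemize}
To the $\tau$-component we attach the set $I_\tau=\{\sigma^{-t}(\tau,j)\mid j\in J\}$, the bundle
$$\CV_\tau=\CQ^{\otimes s}\otimes\bigotimes_{j=1}^e\omega_{\sigma^{-t}(\tau,j)}^{a_j},
\qquad\mbox{where }\CQ=\begin{cases}\CP_{\tau,1}&\mbox{if $t+1\notin J$,}\\
\CP_{\tau,2}&\mbox{if $t+1\in J$,}\end{cases}$$
and the integer
$$c_\tau=\sum_{j\le t}\frac{pm_j-a_j}{2}+\sum_{j>t}|a_j-m_j|+|J|+s.$$
With $I=\bigcup I_\tau$, the \emph{sheaf} and the \emph{cost} of $\Delta$ are
$$\CE(\Delta)=\CK_I\otimes\CW\otimes\bigotimes_\tau\CV_\tau\qquad\mbox{and}\qquad
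c(\Delta)=c_0+\sum_\tau c_\tau.$$
We call $\Delta$ \emph{good} if $\kappa(\CE(\Delta))\le c(\Delta)$. Thus our exceptional triple
is a datum of stage $0$ which is not good.

\begin{lemma}\label{lem:step}
Let $0\le t<e$. If all data of stage $t+1$ are good, then so are all data of stage $t$.
\end{lemma}
\begin{proof}
We fix the sets $J$, and hence $I$. At stage $t$, the index $t+1$ of the $\tau$-component sits
at $(\tau,1)$. Thus $T_I$ is the set of $\tau$ for which $t+1\notin J$; we enumerate it as
$\tau_1,\ldots,\tau_n$. For $\tau\in T_I$, say that the $\tau$-component is
\begin{itemize}
\item \emph{centred} if $a_{t+1}=m_{t+1}$ and $s=0$;
\item \emph{level} if $t+2\le e$ and $m_{t+1}=m_{t+2}$.
\end{itemize}
To \emph{prepare} a centred component is to tensor the sheaf of the datum with $\CB_\tau$, and
to perform one of the following operations, where $s'\ge0$ is arbitrary.
\begin{enumerate}
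\item[(a)] If it is not level: tensor with $\omega_{\tau,1}^x\otimes\CP_{\tau,2}^{\otimes s'}$,
where $x\in\{0,1\}$, and add $s'$ to the cost.
\item[(b)] If it is level: do nothing.
\item[(c)] If it is level and $a_{t+2}=m_{t+2}$: tensor with
$\omega^{\bh_{\tau,2}}\otimes\CP_{\tau,1}^{\otimes s'}$, restrict to $X_{\tau,2}$, and add
$1+s'$ to the cost.
\end{enumerate}
Let $(P_l)$ be the assertion that $\kappa$ is at most the cost, for every datum whose
components at $\tau_1,\ldots,\tau_l$ are centred, and every way of preparing those components.
We must prove $(P_0)$, and we use descending induction on $l$. All the complexes involved have
cohomology sheaves in non-positive degrees, so $\kappa\le d$ throughout.

\medskip
\emph{Proof of $(P_n)$.} Operation (c) has the effect of adding $(\tau,2)$ to $I$. This does not
change $T_I$ or, by Proposition~\ref{prop:cartier}(2), the $\CB_\tau$. We may thus apply
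Proposition~\ref{prop:cartier}(1) with the enlarged set. By (\ref{eqn:pullback}) and
Lemma~\ref{lem:Phi}(3), the sheaf indexed by $T$ on its right side is $\CE(\Delta')$, where the
datum $\Delta'$ of stage $t+1$ is obtained as follows.
\begin{itemize}
\item In case (a), replace $m_{t+1}$ by $m_{t+1}+x$ and $s$ by $s'$. This is allowed, since
either $m_{t+1}<m_{t+2}$ or $t+1=e$.
\item In case (c), add $t+2$ to $J$ and replace $s$ by $s'$.
\item Then, in every component, replace $a_{t+1}$ by $pm_{t+1}-2$ if $\tau\in T$, and by
$pm_{t+1}$ otherwise.
\end{itemize}
The cost of $\Delta'$ exceeds that of the prepared datum by exactly $|T|$. As $\Delta'$ is good,
$(P_n)$ follows.

\medskip
Now assume $(P_l)$ with $l\ge1$, and put $\tau=\tau_l$. Fix all the other components, together
with the preparations of those at $\tau_1,\ldots,\tau_{l-1}$. By (\ref{eqn:hodge}), the bundle
$\CP_{\tau,1}^{\otimes s}$ has a filtration with graded pieces $\omega_{\tau,1}^x$, where
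$|x|\le s$. Replacing it by one of these does not increase the cost, so we may assume $s=0$ in
the $\tau$-component. There are two cases.

\medskip
\emph{The component is not level.} Let $\CG$ and $c$ be the complex and the cost obtained by
setting $a_{t+1}=m_{t+1}$, and put
$$w(x,s)=\kappa(\CG\otimes\omega_{\tau,1}^x\otimes\CP_{\tau,2}^{\otimes s}),\qquad
w_s=\max\{w(0,s),w(1,s)\}.$$
We must show that $w(x,0)\le c+|x|$ for all $x\in\ZZ$. The sequence (\ref{eqn:conj}) for
$(\tau,2)$ reads $0\to\omega_{\tau,1}^{-1}\to\CP_{\tau,2}\to\omega_{\tau,1}\to0$, so
\begin{align}
w(x,s)&\le\max\{w(x+1,s+1),\ w(x+2,s)+1\},\label{eqn:up}\\
w(x,s)&\le\max\{w(x-1,s+1),\ w(x-2,s)-1\}.\label{eqn:down}
\end{align}
Applying (\ref{eqn:up}) once and twice gives
$$w(-1,s)\le\max\{w_{s+1},\,w_s+1\},\qquad w(-2,s)\le\max\{w_{s+2},\,w_{s+1}+1,\,w_s+1\}.$$
On the other hand, (\ref{eqn:obstruction}) and $(P_l)$ for operation (a) show that
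$w(x,s)\le\max\{c+s,\,w(x-2,s)-2\}$ for $x\in\{0,1\}$. Therefore
$$w_s\le\max\{c+s,\ w_s-1,\ w_{s+1}-1,\ w_{s+2}-2\}.$$
Since $w_s\le d$, we have $w_s\le c+s$ for large $s$, and hence for all $s$ by descending
induction. Using (\ref{eqn:up}) for $x<0$ and (\ref{eqn:down}) for $x>1$, induction on $|x|$ now
gives $w(x,s)\le c+s+|x|$.

\medskip
\emph{The component is level.} Let $\CG$ and $c$ be the complex and the cost obtained by setting
$a_{t+1}=a_{t+2}=m_{t+1}$, and let $\theta=(\tau,2)$. The indices $t+1$ and $t+2$ sit at
$\theta^-$ and $\theta$, and they belong to no pair $\{j-1,j\}$ with $j\in J$. Hence the stratum
supporting $\CG$ involves none of $\theta^-,\theta,\sigma\theta$. The remaining factors of
$\CG$, including the cohomology sheaves of the $\CB_{\tau'}$ for $\tau'\ne\tau$, do not involve
$\omega_{\theta^-}$, $\omega_\theta$ or $\CP_\theta$. So $\CG$ is $\theta$-neutral, and in the
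notation of \S\ref{ss:ruled} we must show that
$$\kappa(\CG(x,y))\le c+|x|+|y|\qquad\mbox{for all $x,y\in\ZZ$.}$$

Put $\CG_s=\CG\otimes\CP_{\tau,1}^{\otimes s}$. Operation (c) produces
$\CG_s\langle-2\rangle\otimes\CB_\tau$, so (\ref{eqn:obstruction}) and $(P_l)$ give
$$\kappa(\CG_s\langle-2\rangle)\le\max\{c+1+s,\ \kappa(\CG_s\langle0\rangle)-2\}.$$
By Lemma~\ref{lem:ruled}(1), the last term equals $\kappa(\CG_s\langle-2\rangle)-3$, so it may
be dropped. Lemma~\ref{lem:ruled}(2) then gives
$\kappa(\CG\langle r\rangle)\le c+\max\{r,-r-1\}$ for all $r$. In particular,
\begin{align*}
\kappa(\CG\langle y-x\rangle)&\le c+|x|+|y|,\\
\kappa(\CG\langle y-x-2\rangle)+1&\le c+\max\{y-x-1,\ x-y+2\}\le c+|x|+|y|\quad\mbox{if $x<0$.}
\end{align*}
We use the triangles (\ref{eqn:hasse}) to pass from $(x,y)$ to $(x-1,y+1)$ when $x>0$, and to
$(x+1,y-1)$ when $x<0$. Neither step increases $|x|+|y|$, so by (\ref{eqn:triangle}) and the two
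bounds above,
\begin{equation}\label{eqn:slide}
\kappa(\CG(x,y))\le\max\{c+|x|+|y|,\ \kappa(\CG(0,x+y))\}.
\end{equation}
Finally, (\ref{eqn:obstruction}) and $(P_l)$ for operation (b), followed by (\ref{eqn:slide})
for $x=-2$, give
$$\kappa(\CG(0,y))\le\max\{c+|y|,\ \kappa(\CG(0,y-2))-2\}.$$
Iterating, we find that $\kappa(\CG(0,y))\le\max\{c+|y|,\,d-2\nu\}$ for all $\nu\ge0$. Hence
$\kappa(\CG(0,y))\le c+|y|$, and (\ref{eqn:slide}) completes the proof of $(P_{l-1})$.
\end{proof}

\subsection{Straightening}\label{ss:straighten}
We can now finish the proof of Proposition~\ref{prop:cycle}. By Lemma~\ref{lem:step}, some datum
$\Delta$ of stage $e$ is not good. The index $j$ of its $\tau$-component sits at $(\tau-1,j)$,
and its bundle $\CQ$ is $\CP_{\tau,1}$. Let $\bs'$ be given by the integers $s$ of $\Delta$ on
$\Sigma_{\gp,0}$, and by $\bs$ elsewhere. For $\delta\in\{0,-1,-2\}^{\Sigma_\gp}$, let
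$\ba^\delta$ agree with $\ba$ outside $\Sigma_\gp$, and put
$$a^\delta_{\tau-1,j}=pm_j+\delta_{\tau-1,j},$$
where $m_j$ is taken from the $\tau$-component. Let $z(\delta)$ be the number of entries of
$\delta$ equal to $-2$. We claim that there is a $\delta$ such that
\begin{equation}\label{eqn:violate}
\kappa(\CE(\ba^\delta,\bs'))>c_0+z(\delta)+\sum_{\tau\in\Sigma_{\gp,0}}s'_\tau.
\end{equation}

Indeed, let $j\in J$ in the $\tau$-component, and put $\theta=(\tau-1,j)$ and
$b=pm_{j-1}=pm_j$. The indices $j-1$ and $j$ contribute to $\CE(\Delta)$ the restriction to
$X_\theta$ of $\omega_{\theta^-}^{a_{j-1}+1}\otimes\omega_\theta^{b-1}$. By
(\ref{eqn:trivial}), this is the cokernel of multiplication by $h_\theta$ between line bundles
with exponents
$$\begin{cases}(b-1,b-1)\to(b,b-2)&\mbox{if $a_{j-1}=b$,}\\
(b-2,b)\to(b-1,b-1)&\mbox{if $a_{j-1}=b-2$.}\end{cases}$$
Each of these four pairs has at most one entry $b-2$, while $j$ contributes $1$ to the term
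$|J|$ of the cost. The divisors $X_\theta$ are transverse, so $\CE(\Delta)$ has a finite left
resolution by sums of bundles $\CE(\ba^\delta,\bs')$ for which the right side of
(\ref{eqn:violate}) is at most $c(\Delta)$. Since $\kappa(\CE(\Delta))>c(\Delta)$, the claim
follows.

Among the $\delta$ satisfying (\ref{eqn:violate}), choose one which maximizes
$\sum j\,\delta_{\tau,j}$. Then $\ba^\delta$ is monotone. For suppose that
$a^\delta_{\theta^-}>a^\delta_\theta$ with $\theta=(\tau-1,j)$ and $j\ge2$. As $p\ge2$, this
forces $m_{j-1}=m_j$. Write $\CE(\ba^\delta,\bs')=\CG(\delta_{\theta^-},\delta_\theta)$ with
$\CG$ a $\theta$-neutral bundle, and apply (\ref{eqn:hasse}) and Lemma~\ref{lem:ruled}(1).
\begin{itemize}
\item If $\delta_{\theta^-}=\delta_\theta+1$, then exchanging these two entries changes neither
$\kappa$ nor $z(\delta)$.
\item If $(\delta_{\theta^-},\delta_\theta)=(0,-2)$, then
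\begin{align*}
\kappa(\CG(0,-2))&\le\max\{\kappa(\CG(-1,-1)),\ \kappa(\CG\langle0\rangle)+1\}\\
&\le\max\{\kappa(\CG(-1,-1))+1,\ \kappa(\CG(-2,0))\}.
\end{align*}
So (\ref{eqn:violate}) persists after replacing $(0,-2)$ either by $(-1,-1)$, which lowers
$z(\delta)$ by one, or by $(-2,0)$.
\end{itemize}
Both cases contradict maximality.

Finally let $\bmm'$ agree with $\bmm$ outside $\Sigma_\gp$, and put
$m'_{\tau-1,j}=\max\{a^\delta_{\tau-1,j},\,p\alpha_\tau-1\}$. This vector is monotone, and
$m'_{\tau-1,j}$ lies between $p\alpha_\tau-1$ and $p\beta_\tau+p$. On $\Sigma_\gp$ it differs
from $\ba^\delta$ only where $\delta_\theta=-2$, and there by at most one. By
(\ref{eqn:violate}), the triple $(\bmm',\ba^\delta,\bs')$ is exceptional for $(\alpha',\beta')$.
This proves Proposition~\ref{prop:cycle}.\qed

\subsection{Vanishing and lifting}

\begin{theorem}\label{thm:main}
If $\bk\in\ZZ^\Sigma$ satisfies (\ref{eqn:range}), then $H^i(X,\omega^{\bk}(-D))=0$ for all
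$i>0$.
\end{theorem}
\begin{proof}
Suppose not. Put $\alpha_\tau=k_{\tau,1}-2$ and $\beta_\tau=k_{\tau,e_\tau}-2$. Then
$(\bk-\btwo,\bk-\btwo,0)$ is exceptional for $(\alpha,\beta)$. Apply
Proposition~\ref{prop:cycle} $\nu$ times for each $\gp\mid p$, to obtain bounds
$(\alpha^{(\nu)},\beta^{(\nu)})$ and an exceptional triple
$(\bmm^{(\nu)},\ba^{(\nu)},\bs^{(\nu)})$ for them. The bounds are $O(p^\nu)$, and
$\|\ba^{(\nu)}-\bmm^{(\nu)}\|+\|\bs^{(\nu)}\|<d$.

Let $\gamma_\tau^{(\nu)}=p\alpha^{(\nu)}_\tau-\beta^{(\nu)}_{\tau-1}$. In both cases of the
proposition we have $\gamma^{(\nu+1)}_{\tau}=p\gamma^{(\nu)}_{\tau+1}-2p$, so that
$$\gamma_\tau^{(\nu)}-\frac{2p}{p-1}=p^\nu\Big(\gamma^{(0)}_{\tau+\nu}-\frac{2p}{p-1}\Big).$$
The second condition in (\ref{eqn:range}) says exactly that the expression in parentheses is
positive. Since $r_{\tau,1}(\ba^{(\nu)})\ge\gamma_\tau^{(\nu)}-pd$, each
$r_{\tau,1}(\ba^{(\nu)})$ is at least a fixed positive multiple of $p^\nu$ for large $\nu$. The
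other $r_\theta(\ba^{(\nu)})$ are non-negative, and $r(\ba^{(\nu)})=O(p^\nu)$. As $\bs^{(\nu)}$
takes finitely many values, Proposition~\ref{prop:serre} shows that
$\kappa(\CE(\ba^{(\nu)},\bs^{(\nu)}))\le0$ for large $\nu$. This contradicts the definition of
an exceptional triple.
\end{proof}

We now return to the scheme $\CX$ over $\CO$ of the introduction.

\begin{corollary}\label{cor:cusp}
If $\bk$ satisfies (\ref{eqn:range}) and $R$ is an $\CO$-algebra, then
$H^i(\CX_R,\omega^{\bk}(-\CD))=0$ for all $i>0$, and
$S_{\bk}(\CO)\otimes_\CO R\to S_{\bk}(R)$ is an isomorphism.
\end{corollary}
\begin{proof}
Since $\CX$ is proper and flat over $\CO$, the complex $R\Gamma(\CX,\omega^{\bk}(-\CD))$ is
perfect, and its formation commutes with derived base-change. By Theorem~\ref{thm:main}, its
base-change to $\FF$ is concentrated in degree zero. It is therefore a finite free $\CO$-module
placed in degree zero.
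\end{proof}

\begin{corollary}\label{cor:parallel}
If $k\ge k(p)$, then the formation of both $S_k(R)$ and $M_k(R)$ commutes with arbitrary
base-change from $\CO$.
\end{corollary}
\begin{proof}
For $\bk=k\bone$, condition (\ref{eqn:range}) is $(p-1)k>2p+2/(p-1)$, which is equivalent to
$k\ge k(p)$. Corollary~\ref{cor:cusp} gives the assertion for $S_k$, and shows that
$$0\to S_k(R)\to M_k(R)\to H^0(\CD_R,\omega^{k\bone})\to0$$
is exact for every $R$. The bundle $\omega^{\bone}$ descends to the minimal compactification
over $\CO$ (see \cite{Ch}), so it is trivial on $\CD$. Moreover $\CD$ is proper and flat over
$\CO$ with geometrically reduced fibres, so $H^0(\CD,\CO_\CD)$ is finite free and commutes with
base-change. The assertion for $M_k$ follows from the five lemma.
\end{proof}

The Hasse invariant $H$ is a form of parallel weight $p-1$ over the residue field of $\CO$, so we
obtain:

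\begin{corollary}\label{cor:hasse}
The form $H^n$ lifts to $M_{n(p-1)}(\CO)$ whenever $n(p-1)\ge k(p)$. In particular $H$ lifts if
$p\ge5$, $H^2$ lifts if $p=3$, and $H^7$ lifts if $p=2$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} passes to the quotient of $X$ by a finite group $G$ which acts freely,
preserves $D$, and acts compatibly on $\omega^{\bk}$, even if $p$ divides $|G|$. Indeed for each
subgroup $G'$, the cohomology of the descended sheaf on $X/G'$ is
$H^*(G',H^0(X,\omega^{\bk}(-D)))$. This vanishes in degrees greater than $d$, so the $G$-module
$H^0(X,\omega^{\bk}(-D))$ is cohomologically trivial.
\end{remark}

\end{document}
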